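\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\up}[1]{{}^{*}\!#1}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title{Knapsack and exponent equations in $C(6)$ small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the knapsack problem is decidable in every group with a finite
$C(6)$ small cancellation presentation. More precisely, the integer solutions of an
equation $v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k=1$ over such a group form a finite union
of cosets of subgroups of $\Z^k$, and these cosets can be computed from the
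presentation and the equation. The group need not be hyperbolic or torsion-free.
The description of the solution set is known to fail under the conditions $C(5)$ and
$C(4)$--$T(4)$.
\end{abstract}

\section{Introduction}

The \emph{knapsack problem} for a finitely generated group $G$, introduced by Myasnikov,
Nikolaev and Ushakov \cite{MNU}, asks for given $g_1,\dots,g_k,g\in G$ whether
$g_1^{x_1}\cdots g_k^{x_k}=g$ holds for some natural numbers $x_1,\dots,x_k$. For $k=0$ this
is the word problem, and for $k=1$ it is essentially membership in a cyclic subgroup. The
general problem is much harder than these two cases:
\begin{itemize}
\item Knapsack is undecidable in some nilpotent group of class two \cite{KLZ}.
\item In some finitely presented group, such equations are decidable with one variable and
undecidable with two \cite{BoIv}.
\end{itemize}
Under negative curvature the picture is different. In a hyperbolic group, knapsack can be solved
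in polynomial time \cite{MNU} and the solution sets are effectively semilinear \cite{Loh}.

Classical small cancellation theory \cite{LS} is a natural place to ask what happens when
curvature is only nonpositive. Finitely presented $C(7)$ groups are hyperbolic, whereas every
finitely presented group has a finite $C(5)$ presentation \cite{Gol}. This leaves the condition
$C(6)$, which allows flat planes. For finitely presented $C(6)$ groups the following is known:
\begin{itemize}
\item The word problem and the conjugacy problem are decidable, by theorems of Lyndon and of Schupp
\cite[Chapter~V]{LS}.
\item Membership in cyclic subgroups is decidable \cite{Bez}.
\item Under a further restriction on the presentation, roots can be computed \cite{Kap}.
\end{itemize}
To our knowledge, decidability of knapsack for $C(6)$ groups has been open. We settle it in a
strong form. Theorem~\ref{thm-main} gives an algorithm that takes a finite $C(6)$ presentation and an
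\emph{exponent equation} $v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k=1$, and writes the set of solutions
in $\Z^k$ as a finite union of cosets. Consequently the solutions in $\N^k$ form an effectively
semilinear set, and systems of exponent equations and inequations are decidable.

Nonpositive curvature alone does not explain this. The presentation
\[
\langle a,b,c,d \mid ac=c^{-1}b,\ ad=d^{-1}b^{-1},\ ad^{-1}=ca^{-1},\ bc=db^{-1}\rangle
\]
satisfies $C(4)$--$T(4)$, and Bondarenko \cite{Bon} showed that the nonzero solutions in $\N^4$ of
$a^{x_1}c^{x_2}b^{-x_3}c^{x_4}=1$ are the tuples $(9^n,9^n,9^n,9^n)$. What is special about
$C(6)$ is the rigidity of its flat regions, which are honeycombs of relator cells. The proof has
three steps.
\begin{itemize}
\item In a honeycomb, the row next to a long periodic row is periodic with the same period, and a
long row that is not periodic determines the next row (Section~\ref{sec-honey}).
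\item It follows that a break in periodicity travels through a honeycomb along straight lines. Hence a
flat triangle with two piecewise periodic sides is itself piecewise periodic, and similarly for
parallelograms (Section~\ref{sec-flat}).
\item This lets us turn any product of powers into a geodesic by a number of elementary steps that does not
depend on the exponents. Each step imposes only linear equations on the exponents
(Section~\ref{sec-main}).
\end{itemize}
We express independence of the exponents by means of an ultrapower. The result is nevertheless
effective, because the algorithm can search for certificates of solutions and of non-solutions
until they cover $\Z^k$.

\paragraph{Related work.}
We work in the systolic complex that Wise \cite{Wise} associated with a $C(6)$ presentation, and we use
results on systolic complexes due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}, Elsner \cite{E1,E2}, and
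Osajda and Prytu{\l}a \cite{OP}. Bigdely and Wise \cite{BW} used honeycombs to show that $C(6)$ groups do not
contain $F_2\times F_2$. Duda \cite{Duda} proved a uniqueness statement for flats in Wise's complex, and Blufstein,
Chepoi, Gui and Osajda \cite{BCGO} studied the level sets of its intervals. Our preparatory
Lemmas~\ref{lem-straight} and~\ref{lem-layer} are of the same kind; we prove them in the form that we need.
Bier and Bogopolski \cite{BB} treat exponent equations in acylindrically hyperbolic groups by bounding the
exponents of loxodromic elements. The difficulty in the present paper comes from elements that translate along
flats.

\section{Knapsack and exponent equations}

Let $G$ be a group. An \emph{exponent expression} over $G$ is a formal product
\[
E(x)=v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k
\]
with $u_i,v_i\in G$ and distinct variables $x=(x_1,\dots,x_k)$. In algorithms, group elements are given by words. Put
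\[
\Sol(E)=\{n\in\Z^k \mid E(n)=1 \text{ in } G\}.
\]
Knapsack asks whether $\Sol(E)$ meets $\N^k$, for expressions with $v_0=\dots=v_{k-1}=1$. Repeated variables can be
handled by intersecting $\Sol(E)$ with subgroups of the form $\{x_i=x_j\}$.

A \emph{coset} in $\Z^k$ is a set $a+L$, where the subgroup $L\le\Z^k$ is given by generators. We use that
Presburger arithmetic, the first-order theory of $(\Z,+,<)$, is decidable, and that the subsets of $\N^k$ definable in it are
effectively the semilinear sets \cite{GS}.

\section{Cells and the Wise complex}\label{sec-wise}

Fix a finite presentation $G=\langle\Sigma\mid R\rangle$, where $R$ is a set of nonempty cyclically reduced words that is
closed under inversion and cyclic permutation. A \emph{piece} is a nonempty common prefix of two distinct members of $R$. We
assume the condition $C(6)$: no member of $R$ is a product of fewer than six pieces. We may also assume that every generator
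occurs in $R$. Indeed, if $a$ does not, we add two generators $b,c$ and the relator $abc$. This preserves $C(6)$ and replaces $G$
by $G*\Z$. Let $\ell$ be the maximal length of a relator.

A \emph{cell} is a subgraph of the Cayley graph that is traced out by a relator. An \emph{arc} is an embedded path, possibly
a single vertex. Of the following facts, the first is standard \cite[Section~6]{OP} and the second restates $C(6)$.
\begin{enumerate}[(C1)]
\item Every cell is an embedded circle. Two or more distinct cells that intersect pairwise have a nonempty common
intersection, and it is an arc.
\item No cell is covered by five or fewer other cells.
\end{enumerate}
Let $W$ be the graph whose vertices are the cells, two distinct cells being adjacent if they intersect. It is connected and
locally finite, and $G$ acts on it with finite stabilizers and finitely many orbits of vertices. An element that fixes two adjacent
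vertices of $W$ preserves an arc of the Cayley graph and is therefore trivial. So \emph{$G$ acts freely on ordered pairs of
adjacent vertices}.

We write $d$ for the metric of $W$. In a \emph{path}, consecutive vertices are equal or adjacent. The \emph{interval} $I(x,y)$ is the union
of all geodesics from $x$ to $y$. The flag complex of $W$ is the \emph{Wise complex}. It is systolic (\cite{Wise}, \cite[Section~7]{OP}),
and we use this through the following facts.
\begin{enumerate}[(S1)]
\item The flag complex is simply connected, and $W$ has no induced cycle of length $4$ or $5$ \cite[Section~1]{JS}.
\item Balls in $W$ are convex. If all vertices of a clique $\sigma$ have distance $n\ge1$ from $x$, then their common neighbours
at distance $n-1$ from $x$ form a nonempty clique \cite[Section~7]{JS}.
\item Every element of infinite order has a positive power that translates a bi-infinite geodesic \cite[Theorem~3.5]{E2}.
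\item Every subgroup $\Z^2\le G$ acts cocompactly on an isometrically embedded copy of the triangular lattice graph \cite{E1}.
\item The centralizer of an element of infinite order is commensurable with $F_n\times\Z$ for some $n\ge0$ \cite[Theorem~B]{OP}.
\end{enumerate}

A \emph{wheel} consists of a vertex $c$, its \emph{centre}, and an induced cycle $c_1,\dots,c_6$ of neighbours of $c$. By (C1), two of the
arcs $c\cap c_i$ meet exactly when their indices are cyclically consecutive. So these six arcs cover the circle $c$ in cyclic order, and each
has positive length. A path is \emph{straight} if each of its inner vertices is the centre of a wheel in which its two neighbours on the path are
opposite.

\begin{lemma}\label{lem-straight}
A straight path is the only geodesic between its endpoints.
\end{lemma}

\begin{proof}
First, opposite vertices $c_1,c_4$ of a wheel have no common neighbour $w\ne c$. Such a $w$ would be adjacent to $c$ by (S1). The arc $c\cap w$
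would meet both $c_1$ and $c_4$, so $c$ would be covered by $w,c_1,c_4$ together with either $c_2,c_3$ or $c_5,c_6$. This contradicts (C2).

Let $q_0,\dots,q_n$ be straight, and call a neighbour of a vertex $v$ a predecessor of $v$ if it is closer to $q_0$. We show by induction that
$d(q_0,q_i)=i$ and that $q_{i-1}$ is the only predecessor of $q_i$. Suppose this holds for $i$. Since $q_{i+1}$ is neither equal nor adjacent
to $q_{i-1}$, (S2) gives $d(q_0,q_{i+1})=i+1$. Again by (S2), a predecessor $w\neq q_i$ of $q_{i+1}$ would be adjacent to $q_i$ and share a
predecessor with it. Then $w$ would be a second common neighbour of $q_{i-1}$ and $q_{i+1}$.
\end{proof}

The next lemma is a form of falsification by fellow travellers \cite{NS}.

\begin{lemma}\label{lem-fellow}
\begin{enumerate}[(a)]
\item Let $w_0,\dots,w_n$ be a geodesic and let $S_t=\{w\mid d(w,w_t)\le1,\ d(w_0,w)\le t\}$. Then
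$S_{t+1}=\{w\mid d(w,w_{t+1})\le 1,\ d(w,S_t)\le1\}$ for $t<n$. A neighbour of $w_n$ extends the geodesic if and only if it is not in $S_n$.
\item If $d(x,x')\le r$ and $d(y,y')\le r$, then $I(x,y)$ lies in the $2r$-neighbourhood of $I(x',y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\in S_{t+1}$. If $d(w_0,w)=t$, then $w\in S_t$ by (S2). Otherwise the clique $\{w,w_{t+1}\}$ has a common neighbour at distance $t$ from
$w_0$, and this neighbour is in $S_t$ by the first case. The remaining claims are clear.

(b) It suffices to move $y$ to a neighbour $y'$. Take a geodesic of length $n$ from $x$ to $y$. Either it extends to $y'$, or $y'\in S_m$ for
$m=d(x,y')\in\{n-1,n\}$. In the second case (a) gives a geodesic from $x$ to $y'$ whose $t$-th vertex is in $S_t$ for all $t$.
\end{proof}

The \emph{layers} of $I(x,y)$ are the sets $\{w\in I(x,y)\mid d(x,w)=t\}$. A layer is an intersection of two balls and hence convex.

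\begin{lemma}\label{lem-layer}
Two vertices of a layer are joined by a unique geodesic. Among any three vertices of a layer, one has distance at most $1$ from the geodesic between the other two.
\end{lemma}

\begin{proof}
Let $L$ be a layer with more than one vertex. Call neighbours in the previous and in the next layer predecessors and successors. By (S2), every clique in $L$ has a common
predecessor and a common successor, and the predecessors of any vertex of the interval form a clique, as do its successors.

Let $a,b,c$ be an induced path in $L$. Choose common predecessors $p$ of $a,b$ and $p'$ of $b,c$, and likewise successors $s$ and $s'$. As $a$ and $c$ are not adjacent,
they have no common predecessor or successor. So $a,p,p',c,s',s$ is an induced cycle around $b$. Thus every locally induced path in $L$ is straight. By
Lemma~\ref{lem-straight}, geodesics in $L$ are unique and $L$ has no induced cycle of length at least $4$. Hence $L$ is a block graph, that is, its $2$-connected
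components are cliques. The geodesics between three vertices of a block graph consist of three legs attached to a single vertex or to a triangle. We show that some
leg has length zero.

Suppose that $b\in L$ has pairwise non-adjacent neighbours $a_1,a_2,a_3\in L$. The predecessors of $b$ cover a connected part of the circle $b$, and so do its
successors. These two parts are disjoint, and each of them meets the three disjoint arcs $b\cap a_i$. This is impossible on a circle.

Suppose that $a,b,c$ is a triangle in $L$, and that each of its vertices has a neighbour in $L$ that is not adjacent to the other two. Let $p$ and $s$ be a common
predecessor and a common successor of the triangle. The arc $a\cap b\cap c$ meets the disjoint cells $p$ and $s$, so it leaves $p$ at some point. This point is an endpoint
of each of $p\cap a$, $p\cap b$ and $p\cap c$. Two of these three arcs of $p$ are therefore nested, say $p\cap a\subseteq p\cap b$. Let $a'\in L$ be a neighbour of $a$
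that is neither equal nor adjacent to $b$, and let $p'$ be a common predecessor of $a$ and $a'$. By (C1), $p'$ meets $p\cap a$, and hence meets $b$. So $a'$ and $b$ are non-adjacent
successors of $p'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-hull}
Let $(\beta_t)_{t\in\Z}$ be a geodesic with $g\beta_t=\beta_{t+P}$ for some $g\in G$ and $P\ge1$. Then $H=\bigcup_n I(\beta_{-n},\beta_n)$ is contained in $A\cdot F$ for a
finitely generated abelian subgroup $A\le G$ and a finite set $F\subseteq W$.
\end{lemma}

\begin{proof}
\emph{Case 1.} A positive power of $g$ lies in a subgroup $A\cong\Z^2$. Let $\Pi$ be the lattice given by (S4). The geodesic $\beta$ stays at bounded distance from $\Pi$. By
Lemma~\ref{lem-fellow}(b), it suffices to show that $d(q,\Pi)\le 1$ for all $x,y\in\Pi$ and $q\in I(x,y)$.

Write $y-x$ as a nonnegative combination of unit vectors $e,e'$ of $\Pi$ that form an angle of $60^\circ$. Choose $z\in\Pi\cap I(x,y)$ in the layer of $q$. For every $N$, the
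interval between $x-N(e+e')$ and $y+N(e+e')$ contains $q$ and the two points $z\pm N(e-e')$ in one layer. These two points have distance $2N$ from each other and distance $N+O(1)$
from $q$. For large $N$, Lemma~\ref{lem-layer} therefore puts $q$ within distance $1$ of the geodesic between them, which lies in $\Pi$.

\medskip\noindent
\emph{Case 2.} No positive power of $g$ lies in a subgroup $\Z^2$. Let $H_t$ consist of the vertices that lie in the same layer as $\beta_t$ in $I(\beta_{-n},\beta_n)$ for large $n$. These sets
partition $H$, and $gH_t=H_{t+P}$. If they are all finite, we can take $A=\langle g\rangle$. So suppose that $H_0$, say, is infinite.

Let $w\in H_0$ with $r=d(w,\beta_0)$ large. Take a geodesic from $\beta_{-n}$ to $\beta_n$ through $w$, with $n$ large. For $j=0,1,2$ let $w_j$ be its vertex in $H_{jP}$, and put
$z_j=g^{-j}w_j\in H_0$. Then $d(z_j,\beta_0)=r+O(P)$, with an absolute implied constant. Lemma~\ref{lem-layer}, applied to $\beta_0,z_i,z_j$, shows that $d(z_i,z_j)$ is $O(P)$ or $2r+O(P)$.
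Applied to $z_0,z_1,z_2$, it shows that the second alternative cannot hold for all three pairs. Hence $g$ or $g^2$ moves $w$ by $O(P)$, and in both cases $d(w,g^2w)=O(P)$.

The vertices that $g^2$ moves by a bounded distance fall into finitely many orbits of the centralizer $C$ of $g^2$: if $w=hf$ with $f$ in a fixed finite set, then $h^{-1}g^2h$ lies in
a fixed finite set. Since $H_0$ meets every $\langle g\rangle$-orbit at most once, $\langle g^2\rangle$ has infinite index in $C$. By (S5), $C$ contains $\Z^2$. Some element of this subgroup has
infinite order modulo $\langle g^2\rangle$, and together with $g^2$ it generates $\Z^2$. This is a contradiction.
\end{proof}

\section{Honeycombs}\label{sec-honey}

Let $\Lambda$ be the triangular lattice in the plane, and let $e_1$, $e_2$ and $e_3=e_2-e_1$ be its unit vectors at angles $0^\circ$, $60^\circ$ and $120^\circ$. The \emph{height} of $ae_1+be_2$ is $b$. A
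\emph{row} is a sequence of consecutive lattice points on a line in one of these three directions. A \emph{polygon} is the set of lattice points of a convex region, possibly unbounded, that is bounded
by such lines. A row $q_1,\dots,q_n$ is \emph{beside} a parallel row $p_0,\dots,p_n$ if each $q_i$ is adjacent to $p_{i-1}$ and $p_i$.

A \emph{honeycomb} on $D\subseteq\Lambda$ is a map $\Phi$ to $W$, defined on $D$ and all neighbours of $D$, that sends every $p\in D$ with its six neighbours to a wheel with centre $\Phi(p)$. We orient the
circle $\Phi(p)$ so that it meets these six cells in counterclockwise order. \emph{Equations between values of honeycombs are always equations between oriented cells.} For adjacent $p,q\in D$ let
$\ell_\Phi(p,q)\in[1,\ell]$ be the length of the arc $\Phi(p)\cap\Phi(q)$.

\begin{lemma}\label{lem-corner}
Let $p,q,r\in D$ be the corners of a unit triangle in counterclockwise order. Then $\Phi(p)\cap\Phi(q)\cap\Phi(r)$ is a single point. On the circle $\Phi(p)$, it is the last point of
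$\Phi(p)\cap\Phi(q)$ and the first point of $\Phi(p)\cap\Phi(r)$.
\end{lemma}

\begin{proof}
The triple intersection is an arc $T$. No arc of a wheel contains another, so each of the three pairwise intersections extends beyond an end of $T$. If $T$ had positive length, two of them would extend
beyond the same end. These two lie on a common circle, so they would share a further edge, contrary to the definition of $T$. The second claim follows from the choice of orientation.
\end{proof}

We call this point the \emph{triple point} of $p,q,r$. It is determined by any two of the three oriented cells.

\begin{lemma}\label{lem-compare}
Let $\Phi$ and $\Phi'$ be honeycombs on $D$ and put $\delta=\ell_\Phi-\ell_{\Phi'}$. All points below are assumed to lie in $D$.
\begin{enumerate}[(a)]
\item If $\Phi,\Phi'$ agree at two corners $p,q$ of a unit triangle $p,q,r$, then either they agree at $r$ or $\delta(p,r)\,\delta(q,r)<0$.
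\item If $\Phi,\Phi'$ agree at three consecutive neighbours of $r$, then they agree at $r$.
\item If $\Phi,\Phi'$ agree on a row $p_0,\dots,p_n$ and $q_1,\dots,q_n$ is beside it, then the sign of $\delta(p_i,q_i)$ does not depend on $i$. If it is zero, they agree at every $q_i$, and otherwise at none.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The triple point is the same for both honeycombs. The arcs $\Phi(p)\cap\Phi(r)$ and $\Phi(p)\cap\Phi'(r)$ issue from it in the same direction, and likewise for $q$. Suppose by symmetry that
$\delta(p,r)\le 0$ and $\delta(q,r)\le0$. Then $\Phi'(r)$ contains two of the six arcs of $\Phi(r)$, so the two cells coincide by (C2). Their orientations agree by Lemma~\ref{lem-corner}.

(b) Let $p$ be the middle neighbour. The arc $\Phi(p)\cap\Phi(r)$ runs between two triple points that are the same for both honeycombs. So $\delta(p,r)=0$, and (a) applies.

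(c) For $0<i<n$, the arcs in which $\Phi(p_i)$ meets $\Phi(q_i)$ and $\Phi(q_{i+1})$ together run from the triple point of $p_{i-1},p_i,q_i$ to that of $p_i,p_{i+1},q_{i+1}$. Both points are the same for $\Phi'$.
Hence $\delta(p_i,q_i)+\delta(p_i,q_{i+1})=0$. By (a), the sign of $\delta(p_{i+1},q_{i+1})$ is the negative of the sign of $\delta(p_i,q_{i+1})$.
\end{proof}

A row $p_0,\dots,p_n$ is \emph{$(P,g)$-periodic}, where $P\ge1$ and $g\in G$, if $\Phi(p_{i+P})=g\Phi(p_i)$ for $0\le i\le n-P$. The same terminology applies to infinite rows. Since $G$ acts freely on pairs of
adjacent cells, $g$ is determined by $P$ and any $P+2$ consecutive points. In particular, two periodic rows on one line form a periodic row if their overlap is long compared with the product of their periods.

\begin{lemma}\label{lem-spread}
If $p_0,\dots,p_n$ is a $(P,g)$-periodic row in $D$ and $n>\ell P$, then a row $q_1,\dots,q_n$ in $D$ beside it is $(P,g)$-periodic.
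\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-compare}(c) to $\Phi$ and $p\mapsto g^{-1}\Phi(p+p_P-p_0)$ on the row $p_0,\dots,p_{n-P}$. If the sign were not zero, the numbers $\ell_\Phi(p_i,q_i)$ for $i=1,1+P,\dots,1+\ell P$ would be strictly
monotone. But they are integers in $[1,\ell]$.
\end{proof}

\begin{lemma}\label{lem-branch}
There is a constant $M$, depending only on the presentation, with the following property. Let $p_0,\dots,p_n$ be a row in $D$ and let $q_1,\dots,q_n$ be a row in $D$ beside it. If two honeycombs $\Phi,\Phi'$ on $D$ agree on the first row
but not on the second, then $p_M,\dots,p_{n-M}$ is periodic with a period at most $M$.
\end{lemma}

\begin{proof}
Let $j_i$ be the common triple point of $p_{i-1},p_i,q_i$. Let $x_i$ and $x_i'$ be the triple points of $p_i,q_i,q_{i+1}$ for $\Phi$ and for $\Phi'$. Let $\lambda$ be the path in the Cayley graph that, for $0<i<n$, runs along
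$\Phi(p_i)$ from $j_i$ through $x_i$ to $j_{i+1}$. By Lemma~\ref{lem-compare}(c), after possibly exchanging $\Phi$ and $\Phi'$, the points
\[
(z_1,z_2,z_3,\dots)=(j_1,x_1,x_1',j_2,x_2,x_2',\dots)
\]
occur on $\lambda$ in strictly increasing order. Put
\[
(C_1,C_2,C_3,\dots)=(\Phi(p_1),\Phi(q_2),\Phi'(q_2),\Phi(p_2),\Phi(q_3),\Phi'(q_3),\dots).
\]
We ignore a few indices at the end. Two consecutive arcs of the wheel of $C_k$ make up $\lambda[z_k,z_{k+3}]$, and the next arc is $C_k\cap C_{k+3}$. The cell $C_k$ does not contain the edge of $\lambda$ after $z_{k+3}$.
Indeed, this edge differs from the previous edge of $\lambda$, as one sees in $C_{k+2}$, and from the first edge of $C_k\cap C_{k+3}$, as one sees in $C_{k+3}$. In particular, any three consecutive cells $C_k$ are distinct.

Direct each $C_k$ along $\lambda$. We claim that the triple $(C_k,C_{k+1},C_{k+2})$ determines $C_{k+3}$, among all configurations of this kind. The triple determines $z_{k+3}$ and $z_{k+4}$, since these are the last points
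of the arcs $C_k\cap C_{k+2}$ and $C_{k+1}\cap C_{k+2}$ on $C_{k+2}$. Suppose that a second configuration continues the same triple by $\widetilde C\ne C_{k+3}$. The arcs $C_k\cap C_{k+3}$ and $C_k\cap\widetilde C$ issue from
$z_{k+3}$ in the same direction, so by symmetry we may assume that the first is contained in the second. Then $\widetilde C$ covers $C_k\cap C_{k+3}$ and $\lambda[z_{k+3},z_{k+4}]$, and $C_{k+4}$ covers
$\lambda[z_{k+4},z_{k+6}]$. These two cells cover three of the six arcs of $C_{k+3}$, which contradicts (C2). This proves the claim.

The three cells of a triple share an edge, so there are only finitely many $G$-orbits of triples. Hence, for some bounded $k$ and $P$, an element $g$ maps the $k$-th triple to the $(k+3P)$-th. By the claim, $gC_i=C_{i+3P}$ for all later $i$.
\end{proof}

A honeycomb $\Phi$ is \emph{doubly periodic} on a set $S$ if there are $P\geq 1$ and a homomorphism $\rho\colon P\Lambda\to G$ such that $\Phi(p+v)=\rho(v)\Phi(p)$ whenever $v\in P\Lambda$ and $p,p+v\in S$. The next lemma describes where
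horizontal periodicity can end.

\begin{lemma}\label{lem-frontier}
Let $\Phi$ be a honeycomb on a polygon $K$. For each height $h$ in some interval, let $R_h$ be a maximal horizontal $(P,g)$-periodic row of $K$ at height $h$. Assume that consecutive rows $R_h$ overlap horizontally in length more than
$(\ell+2)P$, and that one of them has a left endpoint. Then every $R_h$ has a left endpoint $p_h$, and the following holds.
\begin{enumerate}[(a)]
\item The points $p_h$ form a row in direction $e_3$ followed by a row in direction $e_2$. Either row may be trivial.
\item Each of these two rows lies in a side of $K$, or is periodic apart from $M$ points at each end.
\item If the $p_h$ with $h\in J$ form a row of period $Q$, then $\Phi$ is doubly periodic on $\bigcup_{h\in J}R_h$, apart from a number of top and bottom rows that is bounded in terms of $\ell$, $P$ and $Q$.
\end{enumerate}
\end{lemma}

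\begin{proof}
Lemma~\ref{lem-spread}, applied upwards and downwards, shows that all $p_h$ exist and that $p_{h+1}-p_h\in\{e_2,e_3\}$. Put $\Phi'(p)=g^{-1}\Phi(p+Pe_1)$. Then $\Phi$ and $\Phi'$ agree at $p_h$, and they disagree at $p_h-e_1$ if this point is in $K$.

If $p_{h+1}=p_h+e_2$ and $p_{h+2}=p_{h+1}+e_3$, then $p_h,p_{h+1},p_{h+2}$ are consecutive neighbours of $p_{h+1}-e_1\in K$. This contradicts Lemma~\ref{lem-compare}(b), and (a) follows. If one of the two rows does not lie in a side of $K$, then the row
beside it on the left lies in $K$ and consists of points $p_h-e_1$. So Lemma~\ref{lem-branch} gives (b).

For (c), let the row be $(Q,g')$-periodic. By Lemma~\ref{lem-spread}, so are the next $P+1$ parallel rows to its right, shortened at their ends. The elements $gg'$ and $g'g$ agree on a pair of adjacent cells, so $g$ and $g'$ commute. Every point
of $R_h$ is obtained from a point of these parallel rows by adding a multiple of $Pe_1$. This gives (c).
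\end{proof}

\begin{lemma}\label{lem-half}
Let $\Phi$ be a honeycomb on the half-plane of nonnegative heights. Assume that the bottom row is not periodic, but has a periodic ray at each end. The rays from the origin in directions $e_2$ and $e_3$ cut the half-plane into three sectors. On
each sector, $\Phi$ is doubly periodic outside a bounded neighbourhood of the boundary of the sector. Moreover, no complete horizontal row is periodic.
\end{lemma}

\begin{proof}
The last claim follows from Lemma~\ref{lem-spread}, applied downwards. By the same lemma, the periodic ray at the right end gives a maximal periodic ray at every height. By Lemma~\ref{lem-frontier}, the left endpoints of these rays eventually run along a
periodic ray in direction $e_2$ or $e_3$, and above some height $\Phi$ is doubly periodic to the right of it. This settles the right sector, and also the middle sector if the direction is $e_3$. The same argument applies on the left.

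In the remaining case the middle sector is, up to bounded distance, bounded by two periodic rays in directions $e_2$ and $e_3$. Lemma~\ref{lem-spread} spreads both periodicities over a translate of this sector. The two group elements involved commute, as
before.
\end{proof}

\section{Tame paths}\label{sec-tame}

Fix a nonprincipal ultrafilter on $\N$ and write $\up{X}$ for the ultrapower of $X$. An \emph{internal} object is one represented by a sequence of ordinary objects. By \L o\'s's theorem, the previous lemmas hold for internal objects. An element of $\up{\Z}$ is
\emph{finite} if it lies in $\Z$, and \emph{infinite} otherwise. From now on, paths in $\up{W}$, polygons in $\up{\Lambda}$ and maps between them are internal, and \emph{all periods are finite}.

Every vertex of $\up{W}$ has the form $hw$ with $h\in\up{G}$ and $w\in W$. The vertices at finite distance from it are those of $hW$. If $g\in\up{G}$ moves $hw$ by a finite distance, then $h^{-1}gh\in G$.

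We keep track of elementary manipulations of powers in an auxiliary group, which is a variant of the tensor completions in \cite{MR}. Let $\hG$ be generated by $G$ and symbols $u^{[\xi]}$ for $u\in G$ and $\xi\in\up{\Z}$, subject to the relations of $G$ and
\begin{equation}\label{eq-rel}
\begin{gathered}
u^{[1]}=u,\qquad u^{[\xi]}u^{[\eta]}=u^{[\xi+\eta]},\qquad c\,u^{[\xi]}c^{-1}=(cuc^{-1})^{[\xi]}\quad(c\in G),\\
(uv)^{[\xi]}=u^{[\xi]}v^{[\xi]}\quad\text{and}\quad u^{[\xi]}v^{[\eta]}=v^{[\eta]}u^{[\xi]}\qquad\text{whenever } uv=vu.
\end{gathered}
\end{equation}
There is a homomorphism $\pi\colon\hG\to\up{G}$ that fixes $G$ and sends $u^{[\xi]}$ to $u^\xi$. We will show that it is injective.

If $A\le G$ is finitely generated abelian, then $\up{A}=A\otimes\up{\Z}$. So $u^\xi\mapsto u^{[\xi]}$ defines a homomorphism $\up{A}\to\hG$, which we write $a\mapsto\hat a$. These homomorphisms are compatible with inclusions of subgroups and with
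conjugation by $G$. For an element $ac\in\up{G}$ with $a\in\up{A}$ and $c\in G$, call $\hat ac$ its \emph{lift}.

The lift is well defined. Suppose that $ac=a'c'$ with $a'\in\up{A'}$ and $c'\in G$. Then $a^{-1}a'$ lies in $G\cap\up{(AA')}=AA'$, say $a^{-1}a'=a_0^{-1}a_0'$ with $a_0\in A$ and $a_0'\in A'$. The element $m=aa_0^{-1}=a'a_0'^{-1}$ lies in $\up{(A\cap A')}$, and
$\hat ac=\hat ma_0c=\hat ma_0'c'=\hat a'c'$.

An \emph{abelian set} is a set $h\cdot\up{A}\cdot F\subseteq\up{W}$, where $h\in\up{G}$, the subgroup $A\le G$ is finitely generated abelian, and $F\subseteq W$ is finite. A neighbourhood of finite radius of an abelian set is an abelian set.

Fix a finite set $F_0$ of orbit representatives in $W$, a vertex $o\in F_0$, and a map $s\colon W\to G$ with $s(o)=1$ and $s(w)^{-1}w\in F_0$ for all $w$. Extend $s$ to the ultrapower. If $p$ lies in $h\cdot\up{A}\cdot F$, then $s(p)=hac$ with $a\in\up{A}$
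and $c\in G$. If $q$ lies in the same set and $s(q)=ha'c'$, then $s(p)^{-1}s(q)$ has the lift
\[
[p,q]=c^{-1}\hat a^{-1}\hat a'c'.
\]
Being a lift, $[p,q]$ depends only on $p$ and $q$. For three vertices of one abelian set we have $[p,q][q,r]=[p,r]$.

A path is \emph{tame} if it is a concatenation of finitely many subpaths, each contained in an abelian set. Its \emph{value} is $[p_0,p_1][p_1,p_2]\cdots[p_{m-1},p_m]\in\hG$, where $p_0,\dots,p_m$ are the ends of the subpaths. Passing to a common
refinement shows that the value does not depend on the subdivision. Two tame paths are \emph{equivalent} if they have the same endpoints and the same value. We note two immediate facts:
\begin{itemize}
\item Two paths with the same endpoints in one abelian set are equivalent.
\item If $\alpha$ is tame and $d(\alpha_t,\beta_t)$ is bounded by a finite number, then $\beta$ is tame.
\end{itemize}
A path is \emph{piecewise periodic} if it is a concatenation of finitely many paths $(w_i)$, each of which satisfies $w_{i+P}=gw_i$ for some finite $P$ and some $g\in\up{G}$. Such a path is tame. Piecewise periodic rows of a honeycomb are defined in the same way.

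\begin{lemma}\label{lem-rearrange}
Every tame path is equivalent to a piecewise periodic path of the same length.
\end{lemma}

\begin{proof}
It suffices to treat a path with vertices $ha_if_i$, where $a_i\in\up{A}$ and $f_i\in F$. The triples $(f_i,a_i^{-1}a_{i+1},f_{i+1})$ lie in a finite subset of $F\times A\times F$, so they form a walk in a finite directed graph. Delete simple cycles from this
walk, without changing the set of visited vertices, until its length is finite. Then reinsert them, with all copies of the same cycle next to each other. Since $\up{A}$ is abelian, the product of the labels is unchanged. The new walk describes a piecewise periodic
path in the same abelian set, with the same endpoints and length.
\end{proof}

\section{Flat triangles and parallelograms}\label{sec-flat}

Let $K\subseteq\up{\Lambda}$ be a polygon. A map $\Phi\colon K\to\up{W}$ is \emph{flat} if it sends adjacent points to equal or adjacent vertices and is a honeycomb on the inner points of $K$. It is \emph{tame} if $K$ is covered by finitely many polygons, each of which is
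mapped into an abelian set.

The covering polygons can be enlarged inside $K$ by any finite amount. So margins of finite width can be ignored when we prove tameness. Also, after enlarging them by one, the lines through their sides cut $K$ into finitely many closed regions, each mapped into an
abelian set. Hence \emph{the boundary of a tame triangle or parallelogram is a tame closed path of value $1$}.

By a \emph{trapezoid} we mean a polygon with a horizontal base, a left side in direction $e_2$, a right side in direction $e_3$, and a horizontal top, which may be a single point.

\begin{lemma}\label{lem-sweep}
Let $\Phi$ be a honeycomb on a trapezoid $T$ whose base is piecewise periodic. Then there is a height $h$ such that $\Phi$ is tame on the part of $T$ up to height $h$, and either $h$ is the height of the top, or the row at height $h$ is periodic apart from finitely many
points at its ends.
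\end{lemma}

\begin{proof}
A \emph{fault} of a piecewise periodic row is a maximal set of points at finite distance from each other, infinitely far from the ends of the row, on which the row is not periodic. There are finitely many faults. Between consecutive faults, and between an end and the
nearest fault, the row is periodic apart from finite margins.

We work upwards in stages, and begin with the first. If $T$ has finite height or its base has no fault, we are done. Otherwise choose points $f_1,\dots,f_m$ in the faults, from left to right. Trim the two sides of $T$ by a finite amount, so that the base is periodic right up to its ends.

\medskip\noindent
\emph{Step 1: Models.} The points of $T$ at finite distance from $f_i$ form an ordinary half-plane. Up to translation by an element of $\up{G}$, the restriction of $\Phi$ to it is an ordinary honeycomb that satisfies the hypotheses of Lemma~\ref{lem-half}. Take its ultrapower and
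translate back. This gives a honeycomb $\Phi_i$ on the whole internal half-plane above the base, which agrees with $\Phi$ at finite distance from $f_i$. No complete horizontal row of $\Phi_i$ is periodic.

Choose one or both of the rays from $f_i$ in directions $e_2$ and $e_3$, and call them the \emph{wires} of $f_i$. We require that $\Phi_i$ be doubly periodic on each sector cut out by the wires, outside the $c$-neighbourhood of the boundary of the sector, for some finite $c$. By
Lemma~\ref{lem-half}, choosing both rays is always allowed. Note that $\Phi_i$ maps each of its sectors into an abelian set.

\medskip\noindent
\emph{Step 2: Gluing the models.} Consider the region between the last wire of $f_i$ and the first wire of $f_{i+1}$. At finite heights, Lemma~\ref{lem-spread} shows that $\Phi$, $\Phi_i$ and $\Phi_{i+1}$ are all horizontally periodic there, apart from finite margins. Hence they agree at
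finite heights in the middle of the region. Since $\Phi_i$ and $\Phi_{i+1}$ are doubly periodic, these two agree on the whole region outside margins of width $c$.

Let $C$ be finite and large compared with $c$, $M$ and all periods that occur. Let $h_1$ be the largest height in $T$ up to which every wire has horizontal distance at least $C$ from the sides of $T$ and from the wires of the other faults. This height is infinitely far above the base.
On the part of $T$ up to height $h_1$, with finitely many bottom rows omitted, define $\Psi$ to be $\Phi_i$ around the wires of $f_i$, switching from $\Phi_i$ to $\Phi_{i+1}$ midway between the wires. By the previous paragraph, $\Psi$ is a honeycomb, and it agrees with $\Phi$ on its lowest row.

\medskip\noindent
\emph{Step 3: $\Phi$ equals $\Psi$.} Otherwise there is a row of $T$ on which they agree, such that they do not agree on the row above it. By Lemma~\ref{lem-branch}, the former row is periodic, with period at most $M$, apart from $M$ points at each end. It coincides with a row of $\Phi_1$ on a stretch that
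contains the wires of $f_1$ and extends about $C/2$ or more beyond them on both sides. Away from the wires, this row of $\Phi_1$ is periodic on each side. As $C$ is large, the complete row of $\Phi_1$ is periodic, which is a contradiction.

So $\Phi$ is tame up to height $h_1$. The row at height $h_1$ is piecewise periodic, and each of its faults is at finite distance from a wire. We start the next stage with this row as the base.

\medskip\noindent
\emph{Step 4: Termination.} Consider the $2m$ lines in directions $e_2$ and $e_3$ through the points $f_1,\dots,f_m$ of the first stage. We claim that the wires of all stages can be chosen at finite distance from these lines. Assume this for one stage, and consider a fault at its final height.

If the fault is at finite distance from two wires, then these have different directions, because parallel wires stay infinitely far apart. We then choose both rays. If it is at finite distance from only one wire, belonging to the model $\Phi_i$, then $\Phi$ agrees with $\Phi_i$ on the fault. No row of the ordinary
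half-plane above the fault is periodic, so Lemma~\ref{lem-branch} shows, row by row, that $\Phi$ agrees with $\Phi_i$ on this half-plane. We may then choose just the ray that continues the old wire. This proves the claim.

Every stage except the last therefore ends at finite distance from a height at which two of the $2m$ lines cross, or at which one of them crosses a side of $T$. There are finitely many such heights, and every such stage gains an infinite amount of height. So there are finitely many stages.
\end{proof}

\begin{lemma}\label{lem-polygon}
Let $\Phi$ be a flat map on an equilateral triangle or a parallelogram $K$. Assume that two sides of $K$ are mapped to tame paths, and in the case of a parallelogram that these sides meet at an obtuse corner. Then $\Phi$ is tame.
\end{lemma}

\begin{proof}
We may assume that all sides have infinite length, since otherwise $K$ is within finite distance of a tame side. Place $K$ so that the two given sides are its horizontal base and its left side, with the base at least as long as the left side.

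Replace $K$ by the polygon of its inner points, so that $\Phi$ is a honeycomb on $K$. The new base and left side are still tame, and they are straight. By Lemmas~\ref{lem-rearrange} and~\ref{lem-straight}, they are piecewise periodic paths. Adjacent cells of a honeycomb induce opposite orientations on their
common arc, by Lemma~\ref{lem-corner}. So along a periodic part the group element preserves all orientations or reverses all of them. After doubling the periods, the two sides are piecewise periodic rows.

Let $T\subseteq K$ be the trapezoid with the same base and height as $K$, and let $h$ be as in Lemma~\ref{lem-sweep}. We show that $\Phi$ is also tame on the part of $T$ above $h$. We may assume that this part has infinite height. By Lemma~\ref{lem-spread}, apart from finite margins, all its horizontal rows are
$(P,g)$-periodic for one pair $(P,g)$. Extend them to maximal such rows of $K$ and apply Lemma~\ref{lem-frontier}. The left endpoints form two rows. Each of these lies in the left side of $K$ or is periodic apart from finite margins, so both are piecewise periodic. By Lemma~\ref{lem-frontier}(c), the part of $T$ above $h$
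consists, up to finite margins, of finitely many horizontal bands on which $\Phi$ is doubly periodic. The two commuting elements that belong to a band move one of its vertices by a finite distance, so the band is mapped into an abelian set.

Thus $\Phi$ is tame on $T$. If $K$ is a triangle, then $K=T$. If $K$ is a parallelogram, then the rest of $K$ is an equilateral triangle, two of whose sides are the left sides of $K$ and of $T$. Both are tame, so the triangle case applies.
\end{proof}

\section{Exponent equations in $C(6)$ groups}\label{sec-main}

We first recall the shape of geodesic bigons and triangles in a systolic complex; compare \cite{E1} and \cite[Section~4]{Swi}.

A \emph{diagram} for a closed path in $W$ is a finite contractible planar complex with triangular faces, together with a map of its vertices to $W$ that sends adjacent vertices to equal or adjacent ones and reads the path along the boundary. Diagrams exist by (S1). In a diagram with the fewest faces, every inner vertex
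has degree at least six \cite[Section~1]{JS}. Moreover, an inner vertex of degree six is mapped with its neighbours to a wheel. Otherwise two non-consecutive neighbours would have equal or adjacent images, and by (S1) the hexagon could be refilled with four faces.

\begin{lemma}\label{lem-shape}
\begin{enumerate}[(a)]
\item In a diagram with the fewest faces for two geodesics with common endpoints, every disc component is isomorphic to a region of the triangular lattice between two paths with steps $e_1$ and $e_2$.
\item For $x,y,z\in W$ there is a flat map on an equilateral triangle, possibly a point, with corners mapped to $x',y',z'$, such that the side from $x'$ to $y'$ is a subpath of a geodesic from $x$ to $y$, and likewise for the other two sides.
\end{enumerate}
\end{lemma}

\begin{proof}
In a disc component, give a vertex that lies in $f$ faces the \emph{defect} $6-f$ if it is an inner vertex, and $3-f$ if it is on the boundary. By Euler's formula the defects sum to $6$. Consider a boundary path that is mapped to a geodesic. Its inner vertices have defect at most $1$. Between two of defect $1$ there is one of
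negative defect, since otherwise the faces along the path give a shortcut. So the inner vertices of the path contribute at most $1$ in total. An endpoint contributes at most $2$.

(a) We get $6\le2+2+1+1$, so equality holds everywhere. All inner vertices have degree six, each corner lies in one face, and the nonzero defects along each side alternate as $1,-1,\dots,1$. The disc therefore develops into the lattice so that both sides have steps $e_1$ and $e_2$. Every line in direction $e_3$ meets each side at most once,
so its preimage is at most one segment. Hence the developing map is injective.

(b) Choose three geodesics and a diagram so that the number of faces is minimal among all choices. The boundary of a disc component consists of at most three subpaths of the geodesics. No inner vertex of such a subpath has defect $1$, since the geodesic could then be pushed across two faces. So there are exactly three subpaths, their
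endpoints have defect $2$, and all other defects are zero. The component is thus an equilateral triangle. At most one component can be bounded by all three geodesics. If there is none, the diagram is a tripod.
\end{proof}

\begin{lemma}\label{lem-bigon}
Let $\alpha$ be a tame geodesic from $x$ to $y$.
\begin{enumerate}[(a)]
\item For every $q\in I(x,y)$, the path $\alpha$ is equivalent to a tame geodesic through $q$.
\item Every tame geodesic from $x$ to $y$ is equivalent to $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
A periodic geodesic of infinite length is a translate of a segment of the ultrapower of an ordinary periodic bi-infinite geodesic. So Lemma~\ref{lem-hull} gives the following fact, which is trivial for finite length:
\begin{equation}\label{eq-hull}
\text{The interval between the ends of a periodic geodesic lies in an abelian set.}
\end{equation}

(a) By Lemma~\ref{lem-rearrange} we may assume that $\alpha$ is piecewise periodic. Apply Lemma~\ref{lem-shape}(a) to $\alpha$ and a geodesic through $q$. Unless $\alpha$ already passes through $q$, the vertex $q$ lies on a disc component. Use coordinates $(a,b)=ae_1+be_2$, and embed this disc with $\alpha$ as its lower right side. Let $q$ have
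coordinates $(a_0,b_m)$. The disc contains the region $Y$ bounded by a subpath of $\alpha$ from $(a_0,b_0)$ to $(a_m,b_m)$ and by the two rows that join these points to $q$. Let $(a_0,b_0),\dots,(a_m,b_m)$ be the points that divide this subpath into periodic parts.

For $1\le i\le j\le m$ put $Y_{ij}=Y\cap([a_{i-1},a_i]\times[b_{j-1},b_j])$. These sets cover $Y$. Every point of $Y_{ii}$ lies on a path in $Y$ with steps $e_1,e_2$ between the ends of the $i$-th periodic part. This path is mapped to a geodesic, so $Y_{ii}$ is mapped into an abelian set by \eqref{eq-hull}.

For $i<j$ the set $Y_{ij}$ is a parallelogram, possibly degenerate, on which the map is flat. Its lower side lies in $Y_{i,j-1}$, its right side lies in $Y_{i+1,j}$, and these sides meet at an obtuse corner. By Lemma~\ref{lem-polygon} and induction on $j-i$, the map is tame on every $Y_{ij}$. So the two rows through $q$ give a tame path that is
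equivalent to the subpath of $\alpha$. It has the same length.

(b) Let $\beta$ be a second tame geodesic. We may assume that it is piecewise periodic. Applying (a) repeatedly, we make $\alpha$ pass through the ends of all periodic parts of $\beta$. By \eqref{eq-hull}, corresponding subpaths then lie in a common abelian set, so they are equivalent.
\end{proof}

\begin{lemma}\label{lem-product}
A concatenation of finitely many tame geodesics is equivalent to a piecewise periodic geodesic.
\end{lemma}

\begin{proof}
By induction and Lemma~\ref{lem-rearrange}, it suffices to find a tame geodesic equivalent to $\alpha\beta$, where $\alpha$ and $\beta$ are tame geodesics from $x$ to $y$ and from $y$ to $z$. Take $x',y',z'$ and the flat triangle from Lemma~\ref{lem-shape}(b). By Lemma~\ref{lem-bigon}(a) we may assume that $\alpha=\alpha_1\alpha_2\alpha_3$, where
$\alpha_2$ runs from $x'$ to $y'$, and that $\beta=\beta_1\beta_2\beta_3$, where $\beta_2$ runs from $y'$ to $z'$. By Lemma~\ref{lem-bigon}(b), the closed path $\alpha_3\beta_1$ has value $1$.

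We claim that the side of the triangle from $x'$ to $y'$ is tame. This is clear if its length is finite. Otherwise, the inner points next to this side form a straight path whose ends are within distance $2$ of $x'$ and $y'$. By Lemmas~\ref{lem-straight} and~\ref{lem-fellow}(b), $\alpha_2$ lies in the $4$-neighbourhood of this path. Since $\alpha_2$ and the
side are geodesics from $x'$, their $t$-th vertices are at bounded distance. This proves the claim. The side from $y'$ to $z'$ is tame for the same reason.

By Lemma~\ref{lem-polygon}, the third side $\gamma$ is tame and equivalent to the concatenation of the other two. By Lemma~\ref{lem-bigon}(b) it is equivalent to $\alpha_2\beta_2$. Hence $\alpha\beta$ is equivalent to the tame geodesic $\alpha_1\gamma\beta_3$.
\end{proof}

\begin{theorem}\label{thm-inj}
The homomorphism $\pi\colon\hG\to\up{G}$ is injective. Moreover, for every $\gamma\in\hG$ there is a piecewise periodic geodesic from $o$ to $\pi(\gamma)o$.
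\end{theorem}

\begin{proof}
For finite $m\ge1$ and $\xi=m\eta+r$ with $0\le r<m$, the relations \eqref{eq-rel} give $u^{[\xi]}=(u^m)^{[\eta]}u^r$. They also give $1^{[\eta]}=1$. So by (S3) we can write $\gamma=\gamma_1\cdots\gamma_n$, where each $\gamma_j$ is either in $G$ or of the form $u^{[\xi]}$ with $u$ translating a bi-infinite geodesic.

Put $g_j=\pi(\gamma_1\cdots\gamma_j)$ and write $s(g_jo)=g_jk_j$, where $k_j\in G$ fixes $o$ and $k_0=1$. If $\gamma_j\in G$, join $g_{j-1}o$ to $g_jo$ by a finite geodesic. If $\gamma_j=u^{[\xi]}$, join them by a finite geodesic, a segment of the $g_{j-1}$-translate of the axis of $u$, and another finite geodesic. In both cases the path lies in an abelian set
and has value $k_{j-1}^{-1}\gamma_jk_j$.

The concatenation of these paths has value $\gamma k_n$. By Lemma~\ref{lem-product} it is equivalent to a piecewise periodic geodesic from $o$ to $\pi(\gamma)o$. If $\pi(\gamma)=1$, then $k_n=1$ and the geodesic has length zero, so $\gamma=1$.
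\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
There is an algorithm that, given a finite $C(6)$ presentation of a group $G$ and an exponent expression $E$ over $G$ with $k$ variables, computes finitely many cosets in $\Z^k$ whose union is $\Sol(E)$.
\end{theorem}

\begin{proof}
The word problem is solvable uniformly in the presentation \cite[Chapter~V]{LS}, so we can compute in $G$ and in $W$. We enumerate two families of Presburger definable subsets of $\Z^k$.

\medskip\noindent
\emph{Certificates for solutions.} A \emph{scheme} for $E$ consists of
\begin{itemize}
\item finitely many unknowns, including $x_1,\dots,x_k$,
\item finitely many equations between them, of the forms $\xi=1$, $\xi=\eta$ and $\xi+\eta=\zeta$, and
\item a formal derivation of $v_0u_1^{[x_1]}v_1\cdots u_k^{[x_k]}v_k=1$ from the relations of $\hG$, in which all exponents are unknowns and only the listed equations between them are used.
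\end{itemize}
Schemes can be enumerated. The integer solutions of the equations of a scheme project to a computable subset of $\Z^k$, which is empty or a coset. Since \eqref{eq-rel} holds in $G$ for integer exponents, this set is contained in $\Sol(E)$. Call it a \emph{positive set} for $E$.

If $\xi\in\up{\Z}^k$ satisfies $E(\xi)=1$ in $\up{G}$, then by Theorem~\ref{thm-inj} the same identity has a finite derivation in $\hG$. Replacing its exponents by unknowns gives a scheme. So $\xi\in\up{L}$ for some positive set $L$.

\medskip\noindent
\emph{Certificates for non-solutions.} Let $\Delta$ be the finite set of pairs $(c,f)\in G\times F_0$ such that $cf$ is adjacent to a vertex of $F_0$. A word $(c_1,f_1)\cdots(c_n,f_n)$ over $\Delta$ describes the sequence of vertices $o,\ c_1f_1,\ c_1c_2f_2,\dots$, and its \emph{product} is $c_1\cdots c_n$. The words that describe
geodesics form a regular language, and an automaton for it can be computed. Indeed, by Lemma~\ref{lem-fellow}(a), it is enough to remember $f_t$ and $(c_1\cdots c_t)^{-1}S_t$.

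A \emph{pattern} is an expression $z_0y_1^{\eta_1}z_1\cdots y_r^{\eta_r}z_r$ with variables $\eta_i$ and words $y_i,z_i$ over $\Delta$, where $z_r$ ends in a letter of the form $(c,o)$. Its product is an exponent expression $E'(\eta)$. By regularity, the set $N$ of all $\eta\in\N^r$ for which the pattern describes a geodesic is effectively
semilinear. For $\eta\in N$ we have $E'(\eta)o\ne o$. Hence, if $L\subseteq\Z^{k+r}$ is a positive set for $E(x)E'(\eta)^{-1}$, then
\[
\{x\in\Z^k\mid \exists\eta\in N:(x,\eta)\in L\}
\]
is disjoint from $\Sol(E)$. Call it a \emph{negative set}. The positive sets for $E(x)c^{-1}$ with $c\in G\setminus\{1\}$ are also called negative sets for $E$. Negative sets can be enumerated as well.

Let $\xi\in\up{\Z}^k$ satisfy $E(\xi)\ne1$. If $E(\xi)$ fixes $o$, then it is an element of $G\setminus\{1\}$. Otherwise, Theorem~\ref{thm-inj} gives a piecewise periodic geodesic of positive length from $o$ to $E(\xi)o$. This geodesic is described by some pattern with some $\eta\in\up{N}$, and we can choose the last letter so that $E'(\eta)=E(\xi)$. In both
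cases, the statement proved above for positive sets shows that $\xi$ lies in the ultrapower of a negative set.

\medskip\noindent
\emph{The algorithm.} Let $X_1,X_2,\dots$ be an enumeration of all positive and negative sets for $E$. Then $X_1\cup\dots\cup X_n=\Z^k$ for some $n$. Otherwise choose $\xi_n\notin X_1\cup\dots\cup X_n$ for every $n$. The sequence $(\xi_n)$ represents an element of $\up{\Z}^k$ that lies in no $\up{X_i}$, which we have just excluded. Since Presburger
arithmetic is decidable, the algorithm can find such an $n$. It outputs the nonempty positive sets among $X_1,\dots,X_n$.
\end{proof}

Cosets are Presburger definable, so we obtain:

\begin{theorem}\label{thm-knapsack}
Let $G$ have a finite $C(6)$ presentation. Then the knapsack problem for $G$ is decidable, and the solutions in $\N^k$ of every exponent equation over $G$ form an effectively semilinear set. More generally, the first-order theory of $(\Z,+,<)$, expanded by the predicates $\Sol(E)$ for all exponent expressions $E$ over $G$, is decidable. These
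algorithms are uniform in the presentation.
\end{theorem}

\begin{remark}
The proof gives no bound on the running time. We do not know whether knapsack belongs to $\mathsf{NP}$ for every finitely presented $C(6)$ group. Nor does the proof address equations whose unknowns range over the group itself.
\end{remark}

\end{document}
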